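\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\vph}{\varphi}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diam}{diam}

\title{\bf Reverse cusp singularities in all dimensions:\\ Dehn filling by Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

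\begin{document}
\maketitle
\parskip=6pt

\begin{abstract}
We show that Ricci flow can contract cusps instantaneously in every dimension. A complete manifold of bounded curvature, with ends that are bi-Lipschitz to hyperbolic torus cusps, is the initial condition of a Ricci flow on a Dehn filling with any prescribed slopes. The curvature blows up like $t^{-2}$ as $t\downarrow0$, and the singularity is modelled on the cigar soliton times a flat factor. For asymptotically hyperbolic cusps we find the exact rates, which are new even for surfaces.
\end{abstract}

\section{Introduction}

A Ricci flow on a manifold $M$ is a smooth family of Riemannian metrics with
$$\partial_t g(t)=-2\,\Ric[g(t)].$$
Each complete metric of bounded curvature is the starting point of exactly one complete flow of bounded curvature, by Hamilton \cite{Ha82}, Shi \cite{Shi} and Chen--Zhu \cite{CZ}. Topping discovered that other flows appear if the initial metric is attained in the following weaker sense.

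\begin{defn}[{\cite[Definition 1.1]{To}}]\label{initdef}
A complete manifold $(N,g_0)$ is an \emph{initial condition} of a complete Ricci flow $(M,g(t))$, $t\in(0,T]$, if there is an open embedding $\vph:N\to M$ with $\vph^*g(t)\to g_0$ in $C^\infty_{loc}(N)$ as $t\downarrow0$.
\end{defn}

The main theorem of \cite{To} concerns a compact Riemann surface with finitely many punctures, carrying a complete metric whose curvature is bounded, and is less than a negative constant near the punctures. It produces a flow on the unpunctured surface with this initial condition, with curvature bounded below and with diameter comparable to $-\ln t$. A heuristic in \cite{To} predicts a cigar of curvature about $t^{-2}$ at the end of each cusp. For the hyperbolic punctured disc, Topping and Yin \cite{TY1} confirmed this rate, showing that the Gauss curvature satisfies $\frac1{32}-o(1)\le t^2\max K\le C$. They later proved existence and uniqueness of the flow from any nonatomic Radon measure on a Riemann surface \cite{TY2,TY3}.

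These results use the fact that Ricci flow on a surface is a scalar equation. The same is true of the K\"ahler--Ricci flow, whose smoothing of positive currents \cite{GZ,DL,DGL} is the closest higher-dimensional analogue that we know. For real hyperbolic cusps in dimension three and above, earlier work such as \cite{Ba,BBM} treats flows that keep their cusps. Here we construct flows that contract them. We assume no symmetry and no sign for the curvature.

\begin{defn}
Let $\T=\R^{n-1}/\Lambda$ be a torus with flat metric $g_\T$. A \emph{cusp} of $(N^n,g_0)$ is an end $E\cong[1,\infty)\times\T$ on which $g_0$ lies between two positive multiples of the hyperbolic metric
$$H=z^{-2}(dz^2+g_\T).$$
It is \emph{asymptotically hyperbolic} if $|g_0-H|_H\to0$ as $z\to\infty$. A \emph{slope} is a primitive element $\mu\in\Lambda=\pi_1(E)$. A \emph{cross-section} is a smoothly embedded torus in $E$ whose inclusion is a homotopy equivalence, for example $\T_z=\{z\}\times\T$. A \emph{Dehn filling} with slope $\mu$ is obtained by cutting off the end along a cross-section and attaching $D^2\times T^{n-2}$ so that $\partial D^2$ represents $\pm\mu$. We call $\{0\}\times T^{n-2}$ the \emph{core}.
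\end{defn}

For $n\le3$ the slope determines the filling up to diffeomorphism. For $n=2$, filling just closes the puncture. Throughout, $R$ is the scalar curvature.

\begin{thm}\label{main}
Let $(N^n,g_0)$, $n\ge2$, be connected and complete with bounded curvature, and let $o\in N$. Let $E_1,\dots,E_q$ be disjoint cusps, and choose a slope in each. Then $(N,g_0)$ is the initial condition of a complete Ricci flow $g(t)$, $t\in(0,T]$, on a Dehn filling $M$ with these slopes. The set $\vph(N)$ has full measure, and each $\vph(E_i)$ is relatively compact. Moreover, there are points $p_1,\dots,p_q\in M$, one in each filled cusp, and $C<\infty$ such that:
\begin{compactenum}[(a)]
\item $R\ge-C$ on $M\times(0,T]$.
\item $C^{-1}(-\ln t)\le d_{g(t)}(o,p_i)\le C(-\ln t)$. If $M$ is compact, the same bounds hold for $\diam(M,g(t))$.
\item $R(p_i,t)\ge C^{-1}t^{-2}$, and
$$|\Rm|(x,t)\le C+\frac C{t^2}\sum_i\exp\Big(-\frac{d_{g(t)}(p_i,x)}{Ct}\Big).$$
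\item For every sequence $\sigma_j\downarrow0$, the flows $\sigma_j^{-2}g(\sigma_j+\sigma_j^2\tau)$, based at $p_i$, subconverge smoothly to a quotient by $\Z^{n-2}$ of the product of a cigar soliton with $\R^{n-2}$.
\end{compactenum}
\end{thm}

For asymptotically hyperbolic cusps the leading constants can be computed. They are independent of the dimension, the torus and the slope.

\begin{thm}\label{sharp}
If $E_i$ is asymptotically hyperbolic, then the flow constructed in Theorem \ref{main} satisfies
$$\lim_{t\downarrow0}t^2R(p_i,t)=1,\qquad\lim_{t\downarrow0}\frac{d_{g(t)}(o,p_i)}{-\ln t}=1.$$
If every $E_i$ is asymptotically hyperbolic, then $t^2\sup_MR(\cdot,t)\to1$.
\end{thm}

On surfaces we recover the main theorem of \cite{To}, and sharpen both it and the main theorem of \cite{TY1}.

\begin{cor}\label{surfaces}
Every flow given by \cite[Theorem 1.2]{To} satisfies (c) and (d) above. The contracting cusp flow of \cite{TY1} satisfies (c), (d) and $t^2\max K\to\frac12$.
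\end{cor}

In dimension three there are infinitely many slopes, and the initial metric no longer determines the topology of the flow up to finitely many choices. The next statement follows from Theorem \ref{main}, Thurston's Dehn surgery theorem \cite{Th}, and the existence of a hyperbolic knot in every closed orientable three-manifold \cite{My}.

\begin{cor}
A complete, noncompact, orientable hyperbolic three-manifold of finite volume is the initial condition of a Ricci flow on each of its Dehn fillings, and hence on infinitely many pairwise nonhomeomorphic closed manifolds. Every closed, connected, orientable three-manifold carries a Ricci flow with such an initial condition.
\end{cor}

When $n\ge3$, the scalar curvature in (a) cannot be replaced by the Ricci curvature, whatever construction is used.

\begin{prop}\label{noricci}
Let $n\ge3$, and let $(M^n,g(t))$ have initial condition $(N,g_0)$. If $\vph(E)$ is relatively compact for some cusp $E$, then $\Ric$ is not bounded below on $M\times(0,T]$.
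\end{prop}

For $n\ge3$ we do not prove that the flow is determined by the slopes.

As in \cite{TY1}, we cap the cusps with smaller and smaller cigars and seek uniform estimates for the resulting flows. The difficulty is that there is no comparison principle for the metrics, and a curvature bound $C/t^2$ is not integrable. We use instead that a cigar of width $\ep$ travels along the cusp at speed $2/\ep$, which is fast enough to overtake the curvature diffusing ahead of it. So long as the tip resembles a cigar, this forces the curvature to decay exponentially away from the tip. That decay and a rigidity theorem for ancient flows in turn force the tip to keep resembling a cigar.

Section \ref{ancient} contains the rigidity theorem, and Section \ref{filling} the proof of Theorem \ref{main}. Theorem \ref{sharp} and Corollary \ref{surfaces} are proved in Section \ref{rates}, and Proposition \ref{noricci} in Section \ref{lower}.

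\section{Ancient flows close to the cigar}\label{ancient}

We write $m=n-2$ and $\Box=\partial_t-\Delta$, and $c_n$ denotes a large dimensional constant. Differential inequalities for nonsmooth functions are meant in the viscosity sense. We use without comment Shi's derivative estimates (including the version with bounds on the initial derivatives), Hamilton's compactness theorem \cite{Ha95}, and the uniqueness theorem of \cite{CZ}.

Along a Ricci flow we have $\Box|\Rm|\le c_n|\Rm|^2$. The Lichnerowicz heat equation
\begin{equation}\label{lich}
\partial_th=\Delta_Lh
\end{equation}
for symmetric two-tensors is solved by $\Ric$, and by $\nabla^2u$ whenever $\Box u=0$. Every solution satisfies $\Box|h|\le c_n|\Rm||h|$.

We shall show that suitable ancient solutions of \eqref{lich} are multiples of $\Ric$. The idea of dividing a solution by $R$ is due to Anderson and Chow \cite{AC}. Estimates for \eqref{lich} were used to prove symmetry of solitons by Brendle \cite{Br} and Lai \cite{Lai}.

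\subsection{The models}

The cigar is the flow $g_\Sigma(\tau)=|dw|^2/(e^{4\tau}+|w|^2)$ on $\Sigma=\mathbb C$. If $s$ is the distance from the origin at time $\tau$, then
$$g_\Sigma=ds^2+\tanh^2s\,d\theta^2,\qquad R=4\sech^2s,\qquad\partial_\tau s=-2\tanh s.$$
Direct computation gives, for $a\in(0,1]$,
\begin{equation}\label{cigar}
\begin{gathered}
\Box\ln R=4,\qquad\nabla^2\ln R=-\tfrac12Rg_\Sigma,\\
\Box\sech^as=(2a-a^2\tanh^2s)\sech^as\ge a\sech^as.
\end{gathered}
\end{equation}

A \emph{model} is a quotient $X=(\Sigma\times\R^m)/\Lambda_X$, where $\Lambda_X\subset\R\times\R^m$ is a lattice that contains $(2\pi,0)$ as a primitive vector and acts by translating $(\theta,y)$. It carries the metric $g_X=g_\Sigma+|dy|^2$ and the corresponding \emph{model flow}. Its \emph{core} is $\{s=0\}$. Let $\X(Q)$ be the compact family of models for which the flat torus $\T_X=\R^{n-1}/\Lambda_X$ has diameter at most $Q$ and injectivity radius at least $1/Q$.

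\begin{defn}
A point $p$ of $(M,g)$ is a \emph{$(\de,Q)$-tip} of \emph{scale} $\ep$ if $R(p)=4\ep^{-2}$ and there are $X\in\X(Q)$ and an embedding $\Psi:\{s\le1/\de\}\subset X\to M$, taking a point of the core to $p$, such that $\ep^{-2}\Psi^*g$ is $\de$-close to $g_X$ in $C^{\lfloor1/\de\rfloor}$.
\end{defn}

The regular level set $\{R=1\}$ of $X$ is $\T_X$ with the metric $\frac34d\theta^2+|dy|^2$. Hence, for $\de$ small depending on $Q$,
\begin{equation}\label{readoff}
\text{a model with a $(\de,Q)$-tip on its core belongs to }\X(2Q).
\end{equation}

\begin{lemma}\label{modelliouville}
Let $h$ solve \eqref{lich} on a model flow for $\tau\le0$, with $|h|\le C(1+|\tau|)e^{-as}$ for some $a\in(0,1]$. Then $h$ is a constant multiple of $\Ric$.
\end{lemma}

\begin{proof}
Suppose that $0\le u\le C(1+|\tau|)e^{-as}$ and $\Box u\le0$. By \eqref{cigar} and the maximum principle, $u\le C(1+|\tau_0|)e^{-a(\tau-\tau_0)}\sech^as$ for $\tau\ge\tau_0$. Letting $\tau_0\to-\infty$ gives $u=0$. We apply this observation twice.

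Write $h=\frac12\phi g_\Sigma+h^\perp$, where $\phi$ is the trace of $h$ along $\Sigma$. In an evolving orthonormal frame, \eqref{lich} becomes
$$\Box\phi=R\phi,\qquad\Box h^\perp=-R\,h^\perp|_{T\Sigma\times T\Sigma}.$$
Thus $\Box|h^\perp|\le0$, and so $h^\perp=0$.

Next let $\xi=\nabla^\Sigma\phi-\phi\nabla\ln R=R\,\nabla^\Sigma(\phi/R)$. In the evolving frame $\Box$ commutes with the gradient of functions, so \eqref{cigar} gives
$$\Box\xi=\big(R\nabla^\Sigma\phi+\phi\nabla R\big)-\big(\phi\nabla R+R\nabla^\Sigma\phi\big)=0.$$
By interior estimates $|\xi|\le C(1+|\tau|)e^{-as}$, and so $\xi=0$.

Therefore $\phi/R$ is a function on the core. It solves the heat equation on this flat torus and grows at most linearly as $\tau\to-\infty$. By Fourier expansion it is constant.
\end{proof}

\subsection{Rigidity}

Fix $Q,A\ge1$ and put $\la=1/(2Q)$. We consider complete, connected, noncompact Ricci flows $(Y^n,g(\tau))$, $\tau\le0$, with a base point $p$. Writing $d=d_{g(\tau)}(p,\cdot)$, we assume:
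\begin{compactenum}[({A}1)]
\item At each time, $p$ is a $(\de,Q)$-tip with scale in $[1/Q,Q]$.
\item There is a continuous function $W$ on $Y\times(-\infty,0]$ with
$$\Box W\ge\la^2W,\qquad e^{-\la d}\le W\le Ae^{-\la d/2},\qquad|\Rm|\le AW.$$
\item There is a surjection $\pi_1(Y)\to\Z^m$ that is induced, for each $\tau$, by a map $(Y,g(\tau))\to\R^m/\Z^m$ with Lipschitz constant bounded independently of $\tau$.
\end{compactenum}

\begin{prop}\label{rigid}
If $\de\le\de(n,Q,A)$, then such a flow is a rescaled model flow, and $p$ lies on its core.
\end{prop}

The main step is to extend Lemma \ref{modelliouville} to these flows.

\begin{lemma}\label{liouville}
Assume (A1) and (A2) with $\de\le\de(n,Q,A)$. Let $h$ be a bounded solution of \eqref{lich} on $Y\times(-\infty,0]$ such that $|h|\to0$ as $d\to\infty$, uniformly in $\tau$. Then $h$ is a constant multiple of $\Ric$.
\end{lemma}

\begin{proof}
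Choose $r=r(n,Q,A)$ so that $c_nAW\le\la^2/2$ on $\{d\ge r\}$, and let $B=2c_nA/\la^2$. On that region, each of $1+BW$, $e^{-\la^2\tau/2}W$ and $W$ satisfies $\Box u\ge c_n|\Rm|u$. So if $|h|\le\eta+bW$ at time $\tau_0$, with $\eta,b\ge0$, then the maximum principle gives, for $\tau\in[\tau_0,0]$,
\begin{equation}\label{exterior}
|h|\le\eta(1+BW)+be^{-\la^2(\tau-\tau_0)/2}W+e^{\la r}W\sup_{\{d\le r,\ \tau_0\le\tau'\le0\}}|h|.
\end{equation}
For each $\eta>0$ there is one $b$ that works for every $\tau_0$. Letting $\tau_0\to-\infty$ and then $\eta\to0$, we find that $|h|/W$ is bounded.

Set $\kappa(\tau)=\tr h(p,\tau)/R(p,\tau)$ and $h^\circ=h-\kappa\Ric$. Then $|h^\circ|/W$ is also bounded. If $h^\circ\equiv0$, then \eqref{lich} forces $\kappa$ to be constant and we are done. Otherwise, we may multiply $h$ by a constant, translate time (discarding later times) and subtract a constant multiple of $\Ric$, to arrange that
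$$|h^\circ|\le W\text{ for all }\tau\le0,\qquad\sup_Y\frac{|h^\circ|}{W}(\cdot,0)\ge\frac12,\qquad\kappa(0)=0.$$
From now on, constants depend only on $n,Q,A$. The solution $h-\kappa(\tau')\Ric$ is bounded by $A$ at time $\tau'$, and so by $C$ at times $\tau\in[\tau',\tau'+1]$. Taking its trace at $p$ gives $|\kappa(\tau)-\kappa(\tau')|\le C$. Hence
\begin{equation}\label{growth}
|h|\le C(1+|\tau|)W.
\end{equation}
Now use \eqref{exterior} at $\tau=0$, with $\eta=0$ and $b=C(1+|\tau_0|)$. For a fixed, sufficiently negative $\tau_0$ it yields
\begin{equation}\label{nonzero}
\sup_{\{d\le r,\ \tau_0\le\tau\le0\}}|h|\ge\tfrac14e^{-\la r}.
\end{equation}

Suppose that such solutions exist for a sequence of flows with $\de\to0$. A subsequence of the pointed flows converges. Each time slice of the limit is a rescaled model based on its core, so the limit is a rescaled model flow. By \eqref{growth}, the solutions subconverge to one to which Lemma \ref{modelliouville} applies. Its trace vanishes at $(p,0)$, so it vanishes identically. This contradicts \eqref{nonzero}.
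\end{proof}

\begin{proof} (Proposition \ref{rigid}.)
Solve the heat equation from time $-j$, starting with the map given by (A3). Each component $u$ satisfies $\Box|\nabla u|^2=-2|\nabla^2u|^2$, so its Lipschitz bound is preserved. A subsequential limit as $j\to\infty$ is a solution $y:Y\times(-\infty,0]\to\R^m/\Z^m$ that has bounded gradient and is surjective on $\pi_1$.

The local Bernstein estimate gives $|\nabla^2y|\le C/r$ at any point whose backward parabolic neighbourhood of radius $r$ has $|\Rm|\le r^{-2}$. By (A2) the curvature is bounded, so distances change by a bounded factor in bounded time. By (A2) again, any given $r$ is therefore admissible where $d$ is large enough, uniformly in time. Thus Lemma \ref{liouville} applies, and
$$\nabla^2(v\cdot y)=\kappa(v)\Ric\qquad(v\in\R^m)$$
for a linear function $\kappa:\R^m\to\R$. For $v\in\ker\kappa$, the form $d(v\cdot y)$ is parallel and independent of time. If $v\ne0$, it has a nonzero period. So the universal cover $\tilde Y$ is the product of a Euclidean space and a complete ancient flow of dimension at most three. Such flows have nonnegative sectional curvature \cite[Corollary 2.4]{Ch}, and hence so does $Y$.

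We now use the soul and splitting theorems \cite{CG}. At each time, $Y$ has a compact, totally convex soul whose fundamental group surjects onto $\Z^m$. The universal cover of the soul splits off $\R^m$, and its lines are lines in $\tilde Y$. So $\tilde Y=\Sigma'\times\R^m$, where $\Sigma'$ is a nonflat ancient flow on a surface. This surface is noncompact because $R\to0$ at infinity in $Y$. A complete, noncompact, nonflat ancient flow of bounded curvature on a surface is a cigar, by Chu \cite{Chu} and Daskalopoulos--Sesum \cite{DS}.

The deck group preserves the splitting and acts freely on $\{0\}\times\R^m$. The quotient is the set where $R$ is maximal, so it is compact. It is a flat $m$-manifold with first Betti number at least $m$, and hence a torus. The point $p$ lies on it, since otherwise $R(p,\tau)\to0$ as $\tau\to-\infty$. Finally, no deck transformation acts on $\Sigma'$ by a reflection. If one did, the connected level set $\{R=R(p)/4\}$ would be nonorientable, whereas (A1) shows that it is a torus. Thus $Y$ is a rescaled model.
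\end{proof}

\section{Flows filling cusps}\label{filling}

In this section we prove Theorem \ref{main}. Let $\hat g(t)$ be Shi's flow from $g_0$, and fix $\beta\ge1$ so that it has $|\Rm|\le\beta/4$ for small $t$.

The order in which constants are chosen matters. The symbol $C_0$ denotes large constants that depend only on the data in Theorem \ref{main} and on the sequence fixed in Lemma \ref{caps}. In particular, $C_0$ never depends on the parameters $Q,A,L,S,\de,T$ chosen later. We write $a\asymp b$ if $C_0^{-1}b\le a\le C_0b$.

\subsection{Capping cusps}

\begin{lemma}\label{caps}
There are times $t_k\downarrow0$, Dehn fillings $M_k$ with the given slopes, and complete metrics $g_k$ on $M_k$ with the following properties. Here $p=p_{i,k}$ is a point of the $i$th core.
\begin{compactenum}[(i)]
\item The complement of the cores in $M_k$ is the open set $N_k\subset N$ left after cutting off each cusp along a cross-section. We have $g_k=\hat g(t_k)$ outside one compact cap around each core, and $z\asymp1/t_k$ on the caps.
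\item Points of the $i$th cap with $d_{g_k}(p,\cdot)\ge C_0t_k$ lie in $N_k$, and there $\frac12g_0\le g_k\le2g_0$.
\item $(M_k,t_k^{-2}g_k,p)$ converges smoothly to a rescaled model based on its core. Each derivative of the curvature of $t_k^{-2}g_k$ is bounded on $M_k$, uniformly in $k$.
\item On the $i$th cap, $|\Rm|\le C_0t_k^{-2}\exp\big(-d_{g_k}(p,\cdot)/(C_0t_k)\big)$.
\item $R[g_k]\ge-C_0$.
\end{compactenum}
\end{lemma}

\begin{proof}
We describe the construction in one cusp; subsequences are taken for all cusps together. Take any $t_k\downarrow0$ and base points on $\T_{1/t_k}$. Since $|\nabla^l\Rm[\hat g(t)]|\le C_lt^{-l/2}$, the curvature of $t_k^{-2}\hat g(t_k)$ and all its derivatives tend to zero. On regions $|z-1/t_k|\le\ell$, for any fixed $\ell$ and large $k$, these metrics are equivalent to $dz^2+g_\T$ with constants independent of $\ell$.

A subsequence therefore converges smoothly to a complete flat manifold, and the coordinate maps converge to a bi-Lipschitz homeomorphism from $\R\times\T$ onto it. The limit has two ends and fundamental group $\Lambda$, so it is the product of $\R$ with a flat torus. Let $2\pi a$ be the length of $\mu$ in this torus. The limit is then $\R\times\T_X$ with the metric $a^2\bar g$, where $X$ is a model, $\mu$ corresponds to $(2\pi,0)$, and
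$$\bar g=ds^2+d\theta^2+|dy|^2.$$
We let $s$ decrease towards the end of the cusp. For each $j$ and all large $k$, we obtain an embedding of $[-1,j+4]\times\T_X$ in $E$ whose slices are cross-sections, and on which $\bar g_k:=(at_k)^{-2}\hat g(t_k)\to\bar g$. We form $M_k$ by cutting along $\{s=0\}$ and adding the core of $X$.

Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For large $j$, define $f$ by
$$f(0)=0,\qquad f'(s)=\chi(s-j)\sech^2(s/b),$$
with $b\in(1,1+e^{-j})$ chosen so that $f(j+1)=1$. The metric $\gamma_j=ds^2+f^2d\theta^2+|dy|^2$ is smooth on $X$ and equals $\bar g$ for $s\ge j+1$. Its scalar curvature $-2f''/f$ is nonnegative, and is positive for $s\le j$. Put
$$\gamma=\chi(s-j-1)\gamma_j+\big(1-\chi(s-j-1)\big)\bar g_k.$$

To obtain (v) we make a small conformal change. Let $\phi(s)$ be a translate of a fixed smooth function, supported in $[j-1,j+3]$ and equal to $-e^{-10/(j+3-s)}$ on $[j,j+3)$. On the latter interval, $-\phi''\ge\frac49|\phi'|>0$, while $|\nabla s|_\gamma-1$ and $\Delta_\gamma s$ are small when $j$ and $k$ are large. So for small $\omega>0$ we have there
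\begin{align*}
e^{2\omega\phi}R[e^{2\omega\phi}\gamma]&=R[\gamma]-2(n-1)\omega\Delta\phi-(n-1)(n-2)\omega^2|\nabla\phi|^2\\
&\ge R[\gamma]+\omega|\phi''|.
\end{align*}
Given $j$, choose $\omega\le e^{-j}$ so small that the scalar curvature stays positive for $s\le j$. Then choose $k=k(j)$ so large that $jt_k\le1/j$, that $\bar g_k$ is $e^{-j}$-close to $\bar g$ in $C^j$, and that $R[\gamma]+\omega|\phi''|>0$ on $[j+1,j+2]$. On $[j,j+1]$ we have $R[\gamma]\ge0$, and on $[j+2,j+3]$ we have $R[\gamma]\ge-C_0t_k^2$.

Define $g_k=(at_k)^2e^{2\omega\phi}\gamma$ on the cap $\{s\le j+3\}$, and keep only the indices $k(j)$. We have proved (i) and (v). On the cap, $e^{2\omega\phi}\gamma$ has $|\nabla^l\Rm|\le C_le^{-s}$ and converges to $g_X$, which gives (iii) and (iv). Finally, (ii) holds because $\frac12<\tanh^21\le f^2\le1$ for $s\ge1$.
\end{proof}

\subsection{Locating the tip}

Fix a large $z_0$, to be specified in the proof of Lemma \ref{slice}. Let $K$ be $N$ with the parts $\{z>z_0\}$ of the cusps removed; we may assume $B_{g_0}(o,2)\subset K$. We work in one cusp at a time. Let $V\subset M_k$ be the compact filled cusp bounded by $\T_{z_0}$, and let $p$ be the chosen point on its core. By van Kampen's theorem, the natural map $\pi_1(V\cap N_k)\to\Lambda/\Z\mu$ extends to a surjection
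$$\rho:\pi_1(V)\to\Lambda/\Z\mu\cong\Z^m.$$
Given a complete metric on $M_k$ and a time $t>0$, define
$$D=d(o,\cdot),\qquad D_*=d(o,p),\qquad\zeta=\frac{D_*-D}{t}.$$
Note that $t\zeta\le d(p,\cdot)$. The next lemma concerns a single metric.

\begin{lemma}\label{slice}
Let $Q\ge C_0$ and $S\ge4Q$, and let $\de$ and $t$ be small depending on $Q$ and $S$. Let $g$ be a complete metric on $M_k$ for which $d(p,\partial V)\ge1$ and $p$ is a $(\de,Q)$-tip, with scale $\ep\in[t/Q,Qt]$, model $X$ and chart $\Psi$. Suppose that $V\setminus\Psi\{s<S\}$ lies in $N_k$, and that $\frac14g_0\le g\le4g_0$ there. Then there is a number $Z$ such that:
\begin{compactenum}[(i)]
\item $\ep Z\asymp1$ and $X\in\X(C_0)$.
\item The region $\{z_0\le z\le Z\}$ lies in $N_k$, and $V_Z:=V\setminus\{z<Z\}$ satisfies $\Psi\{s\le S\}\subset V_Z\subset\Psi\{s<3S\}$. In particular, $\diam V_Z\le7QSt$.
\item On $\{z_0\le z\le Z\}$ we have $C_0^{-1}\ln(Z/z)\le d(p,\cdot)\le C_0\ln(Z/z)+7QSt$.
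\item On $V$ we have $\zeta\ge\frac{3}{4t}d(p,\cdot)-4Q^2$.
\item The homomorphism $\rho$ is induced by a map $V\to\R^m/\Z^m$ with local Lipschitz constant at most $C_0/\ep$.
\end{compactenum}
\end{lemma}

\begin{proof}
Let $P=\Psi\{S\le s\le3S\}\subset E$, and let $Z$ be the value of $z$ at some point of $\Psi\{s=2S\}$. The $H$-diameter of $P$ is at most $C_0QSt$, so $z/Z$ is close to $1$ on $P$. Hence on $\{S\le s\le3S\}$ we have
\begin{equation}\label{neck}
\Psi^*(dz^2+g_\T)\asymp(\ep Z)^2\big(ds^2+d\theta^2+|dy|^2\big).
\end{equation}

The tori $\Psi\{s=2S\}$ and $\T_{z_0}$ together bound a compact region in $E$. So the projection of $\Psi\{s=2S\}$ to $\T$ has degree $\pm1$. It therefore induces a surjection, and hence an isomorphism, $\iota:\Lambda_X\to\Lambda$. By \eqref{neck}, $|\iota v|\le C_0\ep Z|v|$. The class $\iota(2\pi,0)$ is primitive, and lies in $\Z\mu$ because it is represented by a loop that is contractible in $V$. So it equals $\pm\mu$, and we deduce that $\ep Z\ge1/C_0$.

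It follows that any two points of $\T_Z$ are joined in $\T_Z$ by a path of $g_0$-length at most $C_0\ep$. Since $S$ is large, such a path starting on $\Psi\{s=2S\}$ cannot reach $\partial P$. Thus $\T_Z$ lies in the interior of $P$. Its projection to $\T_X$ induces $\iota^{-1}$, so \eqref{neck} now gives
\begin{equation}\label{lattice}
|\iota v|\asymp\ep Z|v|\qquad(v\in\Lambda_X).
\end{equation}
Taking $v=(2\pi,0)$ gives $\ep Z\asymp1$, and (i) follows.

Since $\T_Z\subset N_k$, the cross-section bounding $N_k$ lies in $\{z>Z\}$. The connected sets $\Psi\{s\le S\}$ and $V\setminus\Psi\{s<3S\}$ miss $\T_Z$, and contain $p$ and $\partial V$ respectively. This proves (ii). As $g\asymp H$ on $\{z_0\le z\le Z\}$, we also obtain (iii).

For (iv), suppose that $x$ lies in a set $F$ that meets a minimising geodesic from $o$ to $p$. The triangle inequality gives
\begin{equation}\label{cross}
d(p,x)-2\diam F\le t\zeta(x)\le d(p,x).
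\end{equation}
If $x\in V_Z$, we take $F$ to be the image of a level set of $s$, so that $\diam F\le2Q^2t$. If $x\in\T_z$ with $z\le Z$, we take $F=\T_z$. Then by (i) and (iii),
$$2\diam F\le\frac{C_0}z\le\frac{C_0}Z+\frac{C_0}{z_0}\ln\frac Zz\le C_0Qt+\frac{C_0}{z_0}d(p,x).$$
The constants here depend only on $\T$, $\mu$ and the equivalence of $g_0$ with $H$. We fix $z_0$ so that the last coefficient is at most $\frac14$, and (iv) follows.

For (v), retract $V$ onto $V_Z$ by replacing $z$ with $Z$ where $z<Z$; this does not increase $H$-lengths. Then apply $\Psi^{-1}$ and project to the core of $X$. Finally apply the affine map from this core to $\R^m/\Z^m$ determined by $\iota$, which is $C_0$-Lipschitz by \eqref{lattice}. The retraction is homotopic to the identity, and $\pi_1(\Psi\{s\le3S\})$ is generated by loops in $P$. So the composition induces $\rho$.
\end{proof}

\subsection{A travelling barrier for the curvature}

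Let $g_k(t)$, $t\ge t_k$, be the maximal complete bounded-curvature Ricci flow with $g_k(t_k)=g_k$. The quantities $D,D_*,\zeta$ now refer to $g_k(t)$. Fix $D_0\ge1$ with $\partial K\subset B_{g_0}(o,D_0/2)$, and let $K'$ be the closed $3D_0$-neighbourhood of $K$ with respect to $g_0$. Call a time $t$ \emph{good} if, for each cusp,
\begin{compactenum}[(G1)]
\item $p$ is a $(\de,Q)$-tip of $g_k(t)$, with scale $\ep(t)\in[t/Q,Qt]$;
\item $\zeta\ge\frac1{2t}d(p,\cdot)-5Q^2$ on $V$;
\item $|\Rm|\le\beta$ on $K'$;
\item $D_0+1\le D_*\le t^{-1/2}$.
\end{compactenum}

We first take $Q$ large compared with all constants $C_0$, and set
$$\la=\frac1{2Q},\qquad A=c_nQ^2e^{3Q},\qquad\Phi=At^{-2}e^{-\la\zeta}.$$
Next, given $\eta\in(0,\frac1{10}]$, we take $L$ large and set $S=4Q(L+5Q^2+1)$. Then we take $\de$ small, then $T$ small, and finally $k$ large. Until Section \ref{rates} we use $\eta=\frac1{10}$. At a good time, (G1) and (G2) imply
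\begin{equation}\label{outside}
\zeta>L\quad\text{on }V\setminus\Psi\{s<S\}.
\end{equation}

\begin{prop}\label{apriori}
Suppose that every time in $[t_k,\bar t]$ is good, where $\bar t\le T$. Then on this interval:
\begin{compactenum}[(i)]
\item $|\Rm|\le2\beta+\Phi$ on $V$.
\item $\Box e^{-\la\zeta}\ge\la^2t^{-2}e^{-\la\zeta}$ and $|\partial_t(t\zeta)|\le C/t$ on $V$, with $C$ independent of $k$.
\item The hypotheses of Lemma \ref{slice} hold.
\item $\ep(t)\asymp t$ and $D_*\asymp-\ln t$.
\item $|\Rm|\le\beta/2$ on $K'$.
\end{compactenum}
\end{prop}

We shall use Perelman's inequality \cite[Lemma 8.3(a)]{Pe}: if $\Ric\le(n-1)\kappa$ on $B_{g(t)}(x,r)$, then outside this ball
\begin{equation}\label{perelman}
\Box\,d_{g(t)}(x,\cdot)\ge-(n-1)\big(\tfrac23\kappa r+r^{-1}\big).
\end{equation}
This needs a curvature bound only near $x$, which is why $\zeta$ is built from the distance to $o$.

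\begin{proof} (Proposition \ref{apriori}.)
By (G3), $\frac14g_0\le g_k(t)\le4g_0$ on $K'$. Thus $D\le D_0$ on $\partial V$, and $\{D\le D_0\}\subset K'$. In particular, a minimising geodesic from $o$ to a point of $V$ stays in $\{D\le D_0\}\cup V$. Also, $\Box D\ge-C_0$ on $V$ by \eqref{perelman}.

{\bf Claim 1:} On any interval $[t_k,t']$ on which (i) holds, (ii) also holds. Moreover, for each $x\in V$ and almost every time at which $\zeta(x,t)>L$,
\begin{equation}\label{speed}
\Big|\partial_t(t\zeta)+\frac2\ep\Big|\le\frac{3\eta}\ep.
\end{equation}

\emph{Proof of Claim 1:} For almost every $t$ we have $\partial_tD(x)=-\int_\gamma\Ric(\dot\gamma,\dot\gamma)$, where $\gamma$ is a minimising geodesic from $o$ to $x$. Along $\gamma$, the function $t\zeta$ decreases at unit speed. So (i) and (G2)--(G4) give $|\partial_tD|\le C/t$ on $V$, and also
\begin{equation}\label{tail}
\int_{\gamma\cap\{\zeta\ge L\}}|\Ric|\le c_n\Big(\beta t^{-1/2}+\frac{Ae^{-\la L}}{\la t}\Big)\le\frac\eta{Qt}\le\frac\eta\ep.
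\end{equation}

Now take $x=p$, so that the rest of $\gamma$ is its final segment of length $Lt$. As $\de\to0$, the reversed and rescaled geodesic subconverges to a ray starting on the core of a model. Such a ray is radial, because the level sets of $s$ have bounded diameter. Along it, $\Ric(\partial_s,\partial_s)=2\sech^2s$. The final segment therefore contributes $\ep^{-1}\big(2\tanh(Lt/\ep)+o(1)\big)$ to the integral as $\de\to0$. Since $Lt/\ep\ge L/Q$, our choices of $L$ and $\de$ ensure
$$|\partial_tD_*+2/\ep|\le2\eta/\ep.$$
Together with \eqref{tail}, this proves \eqref{speed}. It also shows that on $V$,
$$\Box\zeta=\frac{\partial_tD_*-\Box D-\zeta}{t}\le-\frac{9}{5Qt^2}+\frac{C_0+5Q^2}t\le-\frac{2\la}{t^2}.$$
As $|\nabla\zeta|\le1/t$, we obtain (ii). This proves the claim.

To prove (i), we show that $|\Rm|<\beta+\sqrt t+\Phi$ on $V$. This holds at time $t_k$ by Lemma \ref{caps}(iv), and on $\partial V$ by (G3). It holds on $\Psi\{s<S\}$ as well. Indeed, there $\la\zeta\le\la d(p,\cdot)/t\le s+Q$, and so
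$$|\Rm|\le c_n\ep^{-2}e^{-2s}\le\Phi.$$
By \eqref{outside}, a first point of equality would therefore be an interior point with $\zeta>L$. Claim 1 applies up to that time, so at that point
$$\frac1{2\sqrt t}+\frac{\la^2}{2t^2}\Phi\le\Box|\Rm|\le c_n|\Rm|^2\le8c_n\beta^2+\frac{2c_nAe^{-\la L}}{t^2}\Phi.$$
This is impossible for $L$ large and $T$ small. Thus (i) and (ii) hold.

{\bf Claim 2:} If $x\in V$ and $\zeta(x,t)>L$, then for all $t'\in[t_k,t]$ we have $\zeta(x,t')>L$ and
\begin{equation}\label{frozen}
e^{-\eta}g_k\le g_k(t')\le e^\eta g_k\quad\text{at }x.
\end{equation}

\emph{Proof of Claim 2:} While $\zeta>L$, \eqref{speed} gives $\partial_t\zeta\le-1/(Qt^2)$. So $\zeta(x,\cdot)$ increases backwards in time. Using it as the variable of integration, we find
$$\int_{t_k}^t|\Rm|(x,t')\,dt'\le2\beta T+AQ\la^{-1}e^{-\la L}.$$
The right-hand side is as small as we wish, which proves the claim.

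A point $x$ as in Claim 2 has $d_{g_k}(p,x)\ge Lt_k$. So Lemma \ref{caps}(i)--(ii), \eqref{outside} and \eqref{frozen} prove (iii). Let $Z(t)$ be the number supplied by Lemma \ref{slice}.

We turn to (iv). Fix $t$ and a point $x\in\T_{Z(t)}$. For $t'\in[t_k,t]$, put
$$I(t')=\int_{t'}^t\frac{du}{\ep(u)},\qquad G(t')=t'\zeta(x,t').$$
We have $0\le G(t)\le7QSt$, and by Claim 2 and \eqref{speed},
\begin{equation}\label{GI}
|G(t')-G(t)-2I(t')|\le3\eta I(t').
\end{equation}
We can also estimate $G(t')$ from the geometry at time $t'$:
\begin{equation}\label{GZ}
C_0^{-1}\ln\frac{Z(t')}{Z(t)}-1\le G(t')\le C_0\ln\frac{Z(t')}{Z(t)}+1.
\end{equation}
If $Z(t')\ge Z(t)$, this follows from Lemma \ref{slice}(iii)--(iv). Otherwise, the region $\{Z(t')\le z\le Z(t)\}$ lies in $V_{Z(t')}$, and $g_k(t')\asymp H$ on it by Claim 2. In that case both $G(t')$ and $|\ln(Z(t')/Z(t))|$ are at most $C_0QSt$, so \eqref{GZ} holds again.

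Combining \eqref{GI} and \eqref{GZ} with $\ep Z\asymp1$ gives
$$C_0^{-1}e^{-C_0I(t')}\le\frac{\ep(t')}{\ep(t)}\le C_0e^{-I(t')/C_0}.$$
We insert these bounds, and $t_k\asymp\ep(t_k)$, into the identity
$$\frac t{\ep(t)}=\frac{t_k}{\ep(t)}+\int_0^{I(t_k)}\frac{\ep(t')}{\ep(t)}\,dI.$$
Whatever the value of $I(t_k)$, the result is $t/\ep(t)\asymp1$. Hence $Z\asymp1/t$, and Lemma \ref{slice}(iii) gives $D_*\asymp-\ln t$.

Finally, let $K''$ be the unit $g_0$-neighbourhood of $K'$. Since $Z\asymp1/t$, Lemma \ref{slice}(iii)--(iv) give $\zeta\ge1/t$ on $K''\cap V$. Thus $|\Rm|\le3\beta$ on $K''$, while $|\Rm|\le\beta/4$ there at time $t_k$. Let $x\in K'$, and let $\psi$ be a nondecreasing cutoff that vanishes on $[0,\frac18]$ and has $\psi(\frac14)=1$. By \eqref{perelman} and the maximum principle,
$$|\Rm|\le\beta/4+3\beta\,\psi\big(d_{g_k(t)}(x,\cdot)\big)+C_0t\quad\text{on }B_{g_k(t)}(x,\tfrac14).$$
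Evaluating at $x$ proves (v).
\end{proof}

\subsection{Persistence of the tip}

Proposition \ref{apriori} and Lemma \ref{slice} improve every condition in the definition of a good time, except for the value of $\de$. To improve that too, we use Proposition \ref{rigid}. Accordingly, we take $2\de$ small enough for that proposition, and for \eqref{readoff} with $C_0$ in place of $Q$.

For large $k$, the time $t_k$ is good. Indeed, (G1), (G3) and the hypotheses of Lemma \ref{slice} follow from Lemma \ref{caps}, and then (G2) and (G4) follow from Lemma \ref{slice}. Let $t_k^*$ be the supremum of those $t\le T$ for which the flow exists on $[t_k,t]$ and all these times are good.

\begin{lemma}\label{blowup}
Suppose that $\sigma_k\in[t_k,t_k^*]$ tends to zero along a subsequence. Then the flows $\sigma_k^{-2}g_k(\sigma_k+\sigma_k^2\tau)$ exist up to a fixed time $\tau=c>0$. Based at $p$, they subconverge to a rescaled model flow based on its core, with model in $\X(Q/2)$ and scale in $[2/Q,Q/2]$.
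\end{lemma}

\begin{proof}
By Proposition \ref{apriori} and (G2), we have $|\Rm|\le Ct^{-2}$ on $M_k$ up to time $\sigma_k$. So the rescaled flows extend with bounded curvature to a fixed time $c>0$. By (G1), they subconverge to a complete flow on a manifold $Y$. It is noncompact because $d(p,\partial V)/\sigma_k\to\infty$. Note that $t/\sigma_k\to1$ for bounded $\tau$.

If $(\sigma_k-t_k)/\sigma_k^2$ stays bounded, then $t_k/\sigma_k\to1$. By Lemma \ref{caps}(iii), the convergence is then smooth down to the initial time, where the limit is a rescaled model. So the limit is a rescaled model flow based on its core.

Otherwise we may assume that the limit is ancient, and we check (A1)--(A3) for $\tau\le-1$. Condition (G1) gives (A1), with $2\de$ in place of $\de$. By Proposition \ref{apriori}(ii), the functions $e^{-\la\zeta}$ are locally uniformly Lipschitz on the rescaled space-times. A subsequential limit $W$ satisfies (A2), by (G2) and Proposition \ref{apriori}(i)--(ii).

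For (A3), the maps of Lemma \ref{slice}(v) subconverge at each negative integer time to maps on $Y$ with a common Lipschitz bound. The curvature bound takes care of the times in between. All these limits induce the same homomorphism, because the original maps all induce $\rho$. It is surjective because, by \eqref{lattice}, a fixed basis of $\Z^m$ is represented by loops at $p$ of length at most $C_0\ep$.

By Proposition \ref{rigid}, the limit is a rescaled model flow based on its core for $\tau\le-1$, and hence for all $\tau\le c$.

In both cases the scale lies in $[1/C_0,C_0]$, by Proposition \ref{apriori}(iv). The model lies in $\X(2C_0)$, by Lemma \ref{slice}(i) and \eqref{readoff}. We chose $Q$ large compared with $C_0$, so the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

{\bf Claim:} $\liminf_{k\to\infty}t_k^*>0$.

\emph{Proof of Claim:} Suppose that $t_k^*\to0$ along a subsequence, and apply Lemma \ref{blowup} with $\sigma_k=t_k^*$. For large $k$ in a further subsequence, the flow exists and satisfies (G1) on $[t_k^*,t_k^*+\frac c2(t_k^*)^2]$. By continuity, the estimates of Lemma \ref{slice}(iv) and Proposition \ref{apriori}(iv)--(v) hold at $t_k^*$. They are strictly stronger than (G2)--(G4), which therefore persist for a short time beyond $t_k^*$. This contradicts the definition of $t_k^*$, and proves the claim.

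After reducing $T$, all times in $[t_k,T]$ are good for all large $k$. By Proposition \ref{apriori} and (G2), the flows $g_k(t)$ satisfy (b) and (c) of the theorem uniformly in $k$. For the diameter, note that $D\le D_*+5Q^2t$ on $V$. They satisfy (a) by Lemma \ref{caps}(v) and the maximum principle.

By Lemma \ref{slice}(iii), a fixed compact subset of $N$ stays at distance at least $1$ from the points $p_{i,k}$ for a time independent of $k$. So by (c), the curvature on it is bounded on $[t_k,T]$, uniformly in $k$. A subsequence of $g_k(t)$ therefore converges on $N$ to a Ricci flow $g_N(t)$ that is smooth for $t\in[0,T]$ and has $g_N(0)=g_0$.

By Hamilton's compactness theorem, we may also assume that $(M_k,g_k(t),o)$ converges to a complete flow $(M,g(t))$, $t\in(0,T]$. The inverses of the embeddings in this convergence, restricted to compact subsets of $N$, subconverge smoothly to a map $\vph:N\to M$ with $\vph^*g(t)=g_N(t)$. It is a local diffeomorphism and a limit of embeddings, so it is an open embedding. Thus $(N,g_0)$ is an initial condition of $(M,g(t))$.

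At time $T$, each filled cusp $V$ lies within a bounded distance of $o$. So its images in $M$ converge to a compact domain with boundary $\vph(\T_{z_0})$, which contains $\vph(\{z\ge z_0\})$. Since $g_N(T)$ is complete on $K$, the union of these domains with $\vph(K)$ is open and closed, and hence is all of $M$. The convergence is smooth near each $\T_{z_0}$, so $M$ is diffeomorphic to $M_k$ for large $k$.

Let $p_i$ be a limit of the points $p_{i,k}$. Then (a)--(c) pass to the limit. Part (d) follows from Lemma \ref{blowup} by a diagonal argument; (c) and forward uniqueness extend the convergence to all $\tau\in\R$.

Finally, for each small $t$, the set $M\setminus\vph(N)$ lies in the compact domains bounded by the tori $\vph(\T_{C_0/t})$. By Lemma \ref{slice}(ii),
\begin{equation}\label{small}
\text{these domains have $g(t)$-diameter at most $Ct$ and $g(t)$-volume at most $Ct^n$.}
\end{equation}
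By (a), their $g(T)$-volume is also at most $Ct^n$. So $M\setminus\vph(N)$ has measure zero. \qed

\section{Exact rates of contraction}\label{rates}

\begin{proof} (Theorem \ref{sharp}.)
Let $\eta>0$ be small. Keeping $Q$ and $A$, choose $L$, $S$ and $\de$ for this $\eta$ as in Section \ref{filling}, with $\tanh S\ge1-\eta$ and $\de\le\eta$. By Lemma \ref{blowup}, all sufficiently small times are good for the new $\de$, uniformly in large $k$. So the proof of Proposition \ref{apriori} applies with the new constants. Below, the constants in $O(\eta)$ do not depend on $\eta$.

Put $\vartheta=\eta^Q$. Take $t$ small and then $k$ large, and consider times $t'\in[\vartheta t,t]$. The numbers $Z(t')$ lie in $[1/(C_0t),C_0/(\vartheta t)]$. On the corresponding compact part of the cusp we have $g_k=(1+O(\eta))H$. By \eqref{frozen}, the same holds for $g_k(t')$ wherever $\zeta>L$.

Consequently the constants implicit in \eqref{neck} and \eqref{lattice} are $1+O(\eta)$. This gives
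$$2\pi\ep(t')Z(t')=(1+O(\eta))|\mu|.$$
Using \eqref{cross} with $F=\T_{Z(t)}$, and $QSt\le\eta$, the estimate \eqref{GZ} likewise improves to
$$G(t')=(1+O(\eta))\ln\frac{Z(t')}{Z(t)}+O(\eta).$$
Together with \eqref{GI}, these two estimates yield
$$\frac{\ep(t')}{\ep(t)}=(1+O(\eta))\,e^{-(2+O(\eta))I(t')}.$$
Since $I(\vartheta t)\ge Q^{-1}\ln(1/\vartheta)=\ln(1/\eta)$, we conclude that
$$\frac{(1-\vartheta)t}{\ep(t)}=\int_0^{I(\vartheta t)}\frac{\ep(t')}{\ep(t)}\,dI=\frac12+O(\eta).$$
Let $k\to\infty$, then $t\downarrow0$, and then $\eta\downarrow0$. As $R(p,t)=4\ep(t)^{-2}$, we obtain $t^2R(p_i,t)\to1$.

Next, choose $z_\eta\ge z_0$ so that $|g_0-H|_H\le\eta$ for $z\ge z_\eta$. For small $t$ and large $k$, we have $g_k(t)=(1+O(\eta))H$ on $\{z_\eta\le z\le Z(t)\}$. So $D_*$ differs from $(1+O(\eta))\ln Z(t)$ by an amount bounded independently of $t$. Since $Z(t)\asymp1/t$, the second limit follows.

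By Theorem \ref{main}(c), for small $t$ the supremum of $R$ is attained within distance $Ct$ of some $p_i$. The scalar curvature of a model is largest on its core, so Lemma \ref{blowup} gives $\sup R=(1+o(1))\max_iR(p_i,t)$. This proves the last assertion.
\end{proof}

\begin{proof} (Corollary \ref{surfaces}.)
By \cite[Lemmas 3.1 and 3.2]{To}, the ends considered there are cusps in our sense, with $z=-\ln|w|$ for a local complex coordinate $w$. The cusp in \cite{TY1} is exactly hyperbolic. So Theorem \ref{main} applies in both cases, and we only have to identify the flow it produces.

In dimension two, (a) gives $g(T)\le Cg(t)$. By \eqref{small}, $M\setminus\vph(N)$ then consists of one point for each cusp, and $\vph$ extends continuously over the punctures. Ricci flow on a surface preserves the conformal class, so $\vph$ is conformal. Its extension is therefore a conformal diffeomorphism, and we may take $\vph$ to be the inclusion.

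On a compact surface, \cite[Theorem 1.5]{To} says that there is only one flow with curvature bounded below that attains $g_0$ in this way. On the disc, \cite[Theorem 1.1]{TY1} says that there is only one complete flow whose conformal factor converges to that of $g_0$ in $L^1_{loc}$. Ours does so by dominated convergence, since $g(t)\le Cg_0$. Finally, $K=R/2$.
\end{proof}

\section{Lower bounds for the Ricci curvature}\label{lower}

On a surface, a contracting cusp closes up at a point. A lower Ricci bound would force the same behaviour in every dimension, and for $n\ge3$ this is topologically impossible.

\begin{proof} (Proposition \ref{noricci}.)
If $\Ric$ were bounded below, then $\vph^*g(T)\le Cg_0$. The $g(T)$-diameter of $\vph(\T_z)$ would then tend to zero as $z\to\infty$. These tori lie in a compact set. So for large $z$ each lies in a small geodesic ball, and bounds there a compact domain $U_z$, with $\diam U_z\to0$.

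The connected sets $\vph((z,\infty)\times\T)$ and $\vph(N\setminus([z,\infty)\times\T))$ lie on opposite sides of $\vph(\T_z)$. The second has diameter bounded below, so for large $z$ it is the first that lies in $U_z$. For $z<z'$ it follows that
$$U_z=\vph([z,z']\times\T)\cup U_{z'},$$
since these are compact domains lying on the same side of the same boundary.

Thus the sets $U_z$ decrease to a single point, and $U_z$ is the one-point compactification of $[z,\infty)\times\T$. This is the cone over $\T$. For $n\ge3$ the torus $\T$ is not a homology sphere, so the cone is not a manifold at its vertex. This is a contradiction.
\end{proof}

\end{document}
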